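\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\vect}{\mathrm{span}}
\newcommand{\prs}{\langle\;,\;\rangle}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\esp}{\quad\mbox{and}\quad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}

\begin{frontmatter}

\title{A short proof of the classification of Einstein Lorentzian 3-nilpotent
Lie groups with 1-dimensional nondegenerate center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Boucetta and Tibssirte
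which lists all Einstein Lorentzian 3-step nilpotent Lie algebras whose center
is a nondegenerate line. It rests on one sum of squares and on the equality
case of the Cauchy--Schwarz inequality.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

A non-abelian nilpotent Lie group carries no left-invariant Einstein
Riemannian metric (see \cite{milnor}), but it may carry Lorentzian ones. The
Ricci-flat Lorentzian metrics on $2$-step nilpotent groups were described by
Guediri and Bin-Asfour \cite{guediri}, and Conti and Rossi \cite{conti} found
an Einstein example with nonzero scalar curvature in dimension $8$.

In \cite{BT1}, Boucetta and Tibssirte showed that an Einstein Lorentzian
nilpotent Lie algebra with degenerate center is a Ricci-flat double extension
of a Euclidean vector space. In \cite{BT2} they turned to nondegenerate
centers and settled the $3$-step case when the center is a line. Their proof,
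the only one known to us, passes to a $2$-step nilpotent quotient and depends
on three lemmas of matrix analysis \cite[Lemmas 4.1--4.3]{BT2}. The first
bounds the ranks of the structure endomorphisms by means of Weyl's eigenvalue
inequalities, the second puts these endomorphisms in normal form, and the third
solves a nonlinear system of matrix equations in arbitrary even dimension.

The proof given here needs none of these lemmas. We encode the bracket by
$2$-forms on the Euclidean space $[\h,\h]^\perp$, one of which, $\om_0$,
belongs to a timelike direction of $[\h,\h]$. There are then two steps.
\begin{enumerate}
\item The Einstein equation, evaluated on one well-chosen vector, says that a
sum of nonnegative terms is zero. This gives Ricci-flatness and the shape of
the other $2$-forms at once.
\item The Jacobi identity then expresses $\om_0/|\om_0|$ as a convex
combination of $2$-forms of norm at most $1$. These must all coincide, which
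forces $\dim[\h,\h]^\perp=3$ and determines the bracket.
\end{enumerate}
This yields the full classification. We write
$\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$, and brackets that are not listed
are zero or follow by skew-symmetry. The names of the Lie algebras refer to
the lists in \cite{graaf,gong}.

\begin{theo}[{\cite[Theorem 1.1]{BT2}}]\label{main}
Consider a $3$-step nilpotent Lie algebra $\h$ with a Lorentzian metric $\prs$
for which the center $\mathrm{Z}(\h)$ is $1$-dimensional and nondegenerate.
The metric is Einstein if and only if one of the following holds, and it is
then Ricci-flat.

$(i)$ $\h\simeq\mathrm{L}_{6,19}(-1)$ has a basis $(f_1,\ldots,f_6)$ in which,
for some $\alpha\neq0$,
\begin{gather*}
[f_1,f_2]=f_4,\quad[f_1,f_3]=f_5,\quad[f_2,f_4]=f_6,\quad[f_3,f_5]=-f_6,\\
\prs=f_1^*\otimes f_1^*+2f_2^*\otimes f_2^*+2f_3^*\otimes f_3^*
+4\alpha^4f_6^*\otimes f_6^*-2\alpha^2f_4^*\odot f_5^*.
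\end{gather*}

$(ii)$ $\h$ is of type $147E$ and has a basis $(f_1,\ldots,f_7)$ in which, for
some $0<r<1$ and $a>0$,
\begin{gather*}
[f_1,f_2]=f_5,\quad[f_1,f_3]=f_6,\quad[f_2,f_3]=f_4,\\
[f_6,f_2]=(1-r)f_7,\quad[f_5,f_3]=-rf_7,\quad[f_4,f_1]=f_7,\\
\prs=\sum_{j=1}^3f_j^*\otimes f_j^*-af_4^*\otimes f_4^*+arf_5^*\otimes f_5^*
+a(1-r)f_6^*\otimes f_6^*+a^2f_7^*\otimes f_7^*.
\end{gather*}
\end{theo}

\paragraph{Outline of the paper}
Section \ref{section2} recalls the formula for the Ricci curvature of a
nilpotent Lie algebra, which is the only result we quote. Section
\ref{section3} sets up the Einstein equations. Its content is essentially due
to Boucetta and Tibssirte \cite{BT1,BT2}, and we prove all of it. Section
\ref{section4} contains the two new arguments (Lemmas \ref{squares} and
\ref{convex}) and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{section2}

An inner product is \emph{Lorentzian} if its signature is $(-,+,\ldots,+)$. We
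call a vector $x$ \emph{spacelike}, \emph{timelike} or \emph{isotropic}
according as $\langle x,x\rangle$ is positive, negative or zero.

Let $(\h,\prs)$ be a Lorentzian nilpotent Lie algebra and $\ric$ the Ricci
curvature of the corresponding left-invariant metric. We say that $\h$ is
\emph{$\la$-Einstein} if $\ric=\la\prs$. For $x\in\h$, let $\Omega_x$ be the
$2$-form $\langle x,[\;,\;]\rangle$. It vanishes exactly when
$x\in[\h,\h]^\perp$. The standard formula for the Ricci curvature (see
\cite[Proposition 2.1]{conti}) is
\begin{equation}\label{ricci}
2\,\ric(x,y)=\langle\Omega_x,\Omega_y\rangle-\langle\ad_x,\ad_y\rangle,
\end{equation}
where, for any two bases $(x_p)$ and $(x^p)$ of $\h$ with
$\langle x_p,x^q\rangle=\delta_{pq}$,
\[
\langle\Omega_x,\Omega_y\rangle
=\frac12\sum_{p,q}\Omega_x(x_p,x_q)\,\Omega_y(x^p,x^q)
\esp
\langle\ad_x,\ad_y\rangle=\sum_p\langle[x,x_p],[y,x^p]\rangle.
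\]
If $\h$ is $\la$-Einstein, the trace of \eqref{ricci} reads
\begin{equation}\label{scal}
2\la\dim\h=-\frac12\sum_{p,q}\langle[x_p,x_q],[x^p,x^q]\rangle.
\end{equation}

On a Euclidean vector space $V$ we identify vectors with $1$-forms and write
$\iota_v\om=\om(v,\cdot)$. Forms carry their usual norm, so that
$|u\wedge v|^2=|u|^2|v|^2-\langle u,v\rangle^2$. For a $2$-form $\om$, a unit
vector $u$ and an orthonormal basis $(x_p)$ of $V$, we have
\begin{equation}\label{forms}
\om=u\wedge\iota_u\om+\iota_u(u\wedge\om),\qquad
|\om|^2=|\iota_u\om|^2+|u\wedge\om|^2,\qquad
\sum_p|\iota_{x_p}\om|^2=2|\om|^2.
\end{equation}

\section{Einstein Lorentzian 3-step nilpotent Lie algebras in adapted form}
\label{section3}

Let $(\h,\prs)$ satisfy the hypotheses of Theorem \ref{main}. Put
$\dd=[\h,\h]$ and write $\mathrm{Z}(\h)=\R z$ with $\langle z,z\rangle=\pm1$.
Since $\h$ is $3$-step nilpotent,
\[
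[\h,\dd]=\R z,\qquad[\dd,\dd]=0\esp
\dd=W\oplus\R z,\quad\mbox{where }W=\dd\cap z^\perp\neq0.
\]

The next proposition is a special case of \cite[Corollary 3.1, Propositions
3.1 and 3.3]{BT1}. The second half of its proof merges the arguments given
there for the two propositions.

\begin{pr}\label{signature}
If $\h$ is $\la$-Einstein, then $z$ is spacelike and $\dd$ contains a timelike
vector.
\end{pr}

\begin{proof}
Suppose that $z$ is timelike, and apply \eqref{ricci} in an orthonormal basis
containing $z$. As $z$ is central, only the spacelike basis vectors contribute
to the sums. Hence $\langle\Omega_x,\Omega_x\rangle>0$ whenever
$\Omega_x\neq0$. Since $z\notin\dd^\perp$, we get
$-\la=\ric(z,z)>0$. A nonzero $w\in W$ is spacelike and $\ad_w$ has its values
in $\R z$, so $\langle\ad_w,\ad_w\rangle\leq0$ and
$\la\langle w,w\rangle=\ric(w,w)\geq0$. This is a contradiction.

Suppose that $\dd$ has no timelike vector. The metric is then positive
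semidefinite on $\dd$, so every isotropic vector of $\dd$ lies in
$N=\dd\cap\dd^\perp$. Choose a nonzero isotropic $x\in\dd^\perp$, taking
$x\in N$ if $N\neq0$. This is possible when $N=0$ too: in that case
$\dd^\perp$ is Lorentzian, and it has dimension at least $2$ because $\h$ is
nilpotent and non-abelian.

Complete $x$ to a basis $(x,\bar x,y_1,y_2,\ldots)$ of $\h$, where $\bar x$ is
isotropic, $\langle x,\bar x\rangle=1$ and $(y_j)$ is an orthonormal basis of
$\{x,\bar x\}^\perp$. The dual basis is $(\bar x,x,y_1,y_2,\ldots)$. Since
$\Omega_x=0$,
\[
0=2\,\ric(x,x)=-\sum_j\langle[x,y_j],[x,y_j]\rangle,
\]
so each $[x,y_j]$ lies in $N$ and is orthogonal to all brackets. With
$w=[x,\bar x]$, formulas \eqref{ricci} and \eqref{scal} now give
\[
2\la=2\,\ric(x,\bar x)=\langle w,w\rangle\geq0\esp
2\la\dim\h=\langle w,w\rangle-\sum_{j<l}\langle[y_j,y_l],[y_j,y_l]\rangle
\leq\langle w,w\rangle.
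\]
Hence $\langle w,w\rangle=0$, and so $[x,\h]\subset N$. If $N=0$, then $x$ is
central. If $N\neq0$, then $x\in\dd$, so $[x,\h]\subset N\cap\R z=0$ and $x$
is again central. But $\R z$ contains no nonzero isotropic vector.
\end{proof}

\begin{Def}\label{adapted}
A Lorentzian Lie algebra is \emph{in adapted form} if it is an orthogonal sum
\[
V\oplus\R e_0\oplus\cdots\oplus\R e_k\oplus\R z,\qquad k\geq0,
\]
where $V$ is Euclidean, $\langle z,z\rangle=1$ and
$\langle e_i,e_i\rangle=\e_i$ with $\e_0=-1$, $\e_1=\cdots=\e_k=1$, and if its
brackets are
\begin{equation}\label{bracket}
[u,v]=\sum_{i=0}^k\om_i(u,v)e_i+\theta(u,v)z,\qquad
[e_i,v]=b_i\langle u_i,v\rangle z,\qquad u,v\in V.
\end{equation}
Here $\om_0,\ldots,\om_k,\theta$ are $2$-forms on $V$, the vectors
$u_0,\ldots,u_k\in V$ are orthonormal and $b_0,\ldots,b_k>0$.
\end{Def}

The following choice of basis is that of \cite[Section 4]{BT2}.

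\begin{pr}\label{existence}
If $\h$ is Einstein, then it can be put in adapted form.
\end{pr}

\begin{proof}
By Proposition \ref{signature}, $V=\dd^\perp$ is Euclidean, $W$ is Lorentzian
and $\h=V\oplus W\oplus\R z$. Define $B:W\to V$ by
$[w,v]=\langle Bw,v\rangle z$ for $v\in V$. The elements of $\ker B$ are
central, so $B$ is injective and the form $\langle B\,\cdot,B\,\cdot\rangle$
is positive definite on $W$. By the spectral theorem, $W$ has a basis
$(e_0,\ldots,e_k)$ which is orthogonal both for this form and for $\prs$.
Order and scale it so that $\langle e_i,e_i\rangle=\e_i$, and put
$b_i=|Be_i|$ and $u_i=Be_i/b_i$.
\end{proof}

\begin{pr}\label{curvature}
The Ricci curvature of a Lie algebra in adapted form is given, for $v\in V$, by
\begin{align*}
2\,\ric(z,z)&=|\theta|^2+\sum_{i=0}^k\e_ib_i^2,&
2\,\ric(z,e_i)&=\e_i\langle\theta,\om_i\rangle,\\
2\,\ric(e_i,e_j)&=\e_i\e_j\langle\om_i,\om_j\rangle-\delta_{ij}b_i^2,&
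2\,\ric(e_i,v)&=b_i\theta(u_i,v),\\
2\,\ric(v,v)&=-|\iota_v\theta|^2
-\sum_{i=0}^k\e_i\left(|\iota_v\om_i|^2+b_i^2\langle u_i,v\rangle^2\right),&
2\,\ric(z,v)&=0.
\end{align*}
\end{pr}

\begin{proof}
By \eqref{bracket}, $\Omega_v=0$ and $\Omega_{e_i}=\e_i\om_i$, while
$\Omega_z$ has the components $\Omega_z|_{V\times V}=\theta$ and
$\Omega_z(e_i,v)=b_i\langle u_i,v\rangle$. Also $\ad_z=0$, and $\ad_{e_i}$ and
$\ad_v$ are read off from \eqref{bracket}. Substitute these in \eqref{ricci},
using an orthonormal basis of $V$ followed by $e_0,\ldots,e_k,z$.
\end{proof}

\begin{co}\label{equations}
If a Lie algebra in adapted form is $\la$-Einstein and $m=\dim V$, then
$\iota_{u_0}\theta=0$ and
\begin{gather}
\sum_{i=0}^k\e_ib_i^2=2\la-|\theta|^2,\qquad
|\om_i|^2=b_i^2+2\e_i\la,\label{E1}\\
|\iota_v\theta|^2
+\sum_{i=0}^k\e_i\left(|\iota_v\om_i|^2+b_i^2\langle u_i,v\rangle^2\right)
=-2\la|v|^2,\qquad v\in V,\label{E2}\\
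|\theta|^2=2(m+2k+5)\la.\label{E3}
\end{gather}
In particular, $\la\geq0$.
\end{co}

\begin{proof}
Everything except \eqref{E3} is read off from Proposition \ref{curvature}.
Summing \eqref{E2} over an orthonormal basis of $V$ and using \eqref{forms}
and \eqref{E1}, we obtain
\[
-2m\la=2|\theta|^2+\sum_{i=0}^k\e_i\left(2|\om_i|^2+b_i^2\right)
=2|\theta|^2+3\left(2\la-|\theta|^2\right)+4(k+1)\la,
\]
which is \eqref{E3}.
\end{proof}

The trace identity \eqref{E3} is the one behind \cite[Theorem 3.1]{BT2}.

\section{Einstein Lorentzian 3-step nilpotent Lie algebras with 1-dimensional
nondegenerate center}\label{section4}

We now solve these equations. In the two lemmas below, $\h$ is a
$\la$-Einstein Lie algebra in adapted form. The idea of the first is to test
\eqref{E2} on the vector $u_0$, which the bracket pairs with the timelike
vector $e_0$.

\begin{Le}\label{squares}
We have $\la=0$, $\theta=0$, $b_0^2=b_1^2+\cdots+b_k^2$, $|\om_0|=b_0$ and
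$\iota_{u_0}\om_0=0$. Moreover, there are unit vectors $v_1,\ldots,v_k\in V$
orthogonal to $u_0$ such that
\[
\om_i=b_i\,u_0\wedge v_i,\qquad i=1,\ldots,k.
\]
\end{Le}

\begin{proof}
Since $\iota_{u_0}\theta=0$, equation \eqref{E2} for $v=u_0$ is
\[
\sum_{i=1}^k|\iota_{u_0}\om_i|^2-|\iota_{u_0}\om_0|^2-b_0^2=-2\la.
\]
By \eqref{forms} and \eqref{E1}, we have
$|\iota_{u_0}\om_i|^2=b_i^2+2\la-|u_0\wedge\om_i|^2$ for $i\geq1$, and
$\sum_{i=1}^kb_i^2-b_0^2=2\la-|\theta|^2$. Substituting these and then using
\eqref{E3}, we find
\[
|\iota_{u_0}\om_0|^2+\sum_{i=1}^k|u_0\wedge\om_i|^2
=2(k+2)\la-|\theta|^2=-2(m+k+3)\la.
\]
As $\la\geq0$, both sides vanish. Thus $\la=0$, $\iota_{u_0}\om_0=0$ and
$u_0\wedge\om_i=0$ for $i\geq1$. Now \eqref{E3} gives $\theta=0$, and
\eqref{E1} gives $b_0^2=b_1^2+\cdots+b_k^2$ and $|\om_i|=b_i$ for all $i$. By
\eqref{forms}, the vectors $v_i=b_i^{-1}\iota_{u_0}\om_i$ have the required
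properties.
\end{proof}

Since $b_0>0$, it follows that $k\geq1$. The Jacobi identity supplies the
upper bound on $k$.

\begin{Le}\label{convex}
We have $u_i\wedge v_i=\om_0/b_0$ for $i=1,\ldots,k$. Consequently the pairs
$(u_i,v_i)$ are orthonormal bases of one and the same plane $P$ orthogonal to
$u_0$, and $k\leq2$.
\end{Le}

\begin{proof}
By \eqref{bracket},
$[[u,v],w]=\sum_{i=0}^kb_i\,\om_i(u,v)\langle u_i,w\rangle z$ for
$u,v,w\in V$. The Jacobi identity and Lemma \ref{squares} therefore give
\[
0=\sum_{i=0}^kb_i\,u_i\wedge\om_i
=u_0\wedge\Big(b_0\om_0-\sum_{i=1}^kb_i^2\,u_i\wedge v_i\Big).
\]
The $2$-form in parentheses is also annihilated by $\iota_{u_0}$, so it is
zero by \eqref{forms}. Taking its inner product with the unit $2$-form
$\eta=\om_0/b_0$, we get
\[
b_0^2=\sum_{i=1}^kb_i^2\,\langle u_i\wedge v_i,\eta\rangle
\leq\sum_{i=1}^kb_i^2\,|u_i\wedge v_i|\leq\sum_{i=1}^kb_i^2=b_0^2.
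\]
Hence $\langle u_i\wedge v_i,\eta\rangle=|u_i\wedge v_i|=1$ for each $i\geq1$.
This means that $u_i\wedge v_i=\eta$ and $u_i\perp v_i$. All the pairs
$(u_i,v_i)$ thus span the plane $P=\{\iota_v\eta:v\in V\}$. This plane
contains the orthonormal vectors $u_1,\ldots,u_k$, so $k\leq2$.
\end{proof}

The two lemmas lead to a single normal form which covers both dimensions.

\begin{theo}\label{normal}
Under the hypotheses of Theorem \ref{main}, $\h$ is Einstein if and only if it
has an orthonormal basis $(u_0,u_1,u_2,e_0,\ldots,e_k,z)$, with $k\in\{1,2\}$
and $e_0$ timelike, in which
\begin{equation}\label{model}
[u_1,u_2]=b_0e_0,\quad[u_0,u_2]=b_1e_1,\quad[u_1,u_0]=b_2e_2,\quad
[e_i,u_i]=b_iz\quad(0\leq i\leq k).
\end{equation}
Here $b_0,\ldots,b_k>0$ and $b_0^2=b_1^2+b_2^2$, with the convention that
$b_2=0$ and $[u_1,u_0]=0$ when $k=1$. In this case $\h$ is Ricci-flat.
\end{theo}

\begin{proof}
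Suppose that $\h$ is Einstein. Put it in adapted form by Proposition
\ref{existence}, and apply Lemmas \ref{squares} and \ref{convex}. A vector of
$V$ orthogonal to $u_0$ and to $P$ is orthogonal to all the $u_i$ and $v_i$.
By \eqref{bracket} it is central, hence zero. So $(u_0,u_1,v_1)$ is an
orthonormal basis of $V$.

If $k=1$, put $u_2=v_1$. If $k=2$, then $u_2=\pm v_1$, and we may assume that
$u_2=v_1$ after changing the signs of $e_2,u_2,\om_2,v_2$ together. The
relation $u_2\wedge v_2=u_1\wedge u_2$ then gives $v_2=-u_1$. Thus
\begin{equation}\label{omegas}
\theta=0,\qquad\om_0=b_0\,u_1\wedge u_2,\qquad\om_1=b_1\,u_0\wedge u_2,\qquad
\om_2=b_2\,u_1\wedge u_0\quad(\mbox{if }k=2),
\end{equation}
and \eqref{bracket} becomes \eqref{model}.

Conversely, \eqref{model} is a Lie bracket, since the only nontrivial Jacobi
identity is the one for $(u_0,u_1,u_2)$, which reads $b_0^2-b_1^2-b_2^2=0$.
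The resulting Lie algebra is $3$-step nilpotent with center $\R z$, and it is
in adapted form with $V=\vect\{u_0,u_1,u_2\}$ and the data \eqref{omegas}.
These satisfy
\[
\langle\om_i,\om_j\rangle=\delta_{ij}b_i^2,\qquad
|\iota_v\om_i|^2+b_i^2\langle u_i,v\rangle^2=b_i^2|v|^2\esp
\sum_{i=0}^k\e_ib_i^2=0,
\]
so $\ric=0$ by Proposition \ref{curvature}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to change the basis in Theorem \ref{normal}. If $k=1$, put
$\alpha=b_0=b_1$ and
\[
(f_1,\ldots,f_6)=\big(u_2,\;u_1+u_0,\;u_1-u_0,\;-\alpha(e_0+e_1),\;
\alpha(e_1-e_0),\;2\alpha^2z\big).
\]
In this basis the bracket \eqref{model} and the metric are those of $(i)$. If
$k=2$, put $a=b_0^2$, $r=b_1^2/b_0^2$ and
\[
(f_1,\ldots,f_7)=\big(u_0,\;u_2,\;-u_1,\;b_0e_0,\;b_1e_1,\;b_2e_2,\;
b_0^2z\big).
\]
In this basis they are those of $(ii)$. Every value of $\alpha^2>0$, and every
pair $(a,r)$ with $a>0$ and $0<r<1$, is obtained in this way. Hence the metric
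Lie algebras of Theorem \ref{normal} are exactly those of $(i)$ and $(ii)$,
and both implications follow.
\end{proof}

\end{document}
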